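\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\class}[1]{\mathscr{#1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{On the Power of Counting in Right Query Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A query algorithm decides a property of finite structures from finitely many
homomorphism counts, taken either from fixed structures to the input (a left
algorithm) or from the input to fixed structures (a right algorithm). Ten Cate,
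Dalmau, Kolaitis, and Wu proved that, for properties invariant under homomorphic
equivalence, left algorithms gain nothing from counting: it suffices to ask
whether homomorphisms exist. They left open whether the same is true of right
algorithms. We settle this problem for undirected graphs, by showing that such a
property is determined by finitely many right counts precisely when it is a
Boolean combination of $H$-coloring problems. Over an arbitrary relational
schema, we reach the same conclusion for every property that has finitely many
types under gluing at one element. This condition is necessary, and it holds for
all properties definable in monadic second-order logic. A central step is to
show that no finite family of partition functions with non-negative integer
weights separates the acyclic multidigraphs from those that contain a loop.
\end{abstract}

\section{Introduction}

A finite structure $A$ is determined up to isomorphism by the numbers
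$\hom(F,A)$ of homomorphisms into it, as Lov\'asz \cite{Lov} showed, and also by
the numbers $\hom(A,F)$ of homomorphisms out of it, as Chaudhuri and Vardi
\cite{CV} showed. Both results let $F$ range over infinitely many structures.
Chen, Flum, Liu, and Xun \cite{CFLX} asked which properties of graphs can be
decided from finitely many such numbers. Procedures of this kind are now called
\emph{left} and \emph{right query algorithms}. They are non-adaptive; for
adaptive versions, see \cite{CFLX,CKK}.

Ten Cate, Dalmau, Kolaitis, and Wu \cite{CDKW} compared query algorithms over
$\nat$, which receive the counts, with query algorithms over the Boolean
semiring $\bool$, which learn only whether each count is zero. A class decided
over $\bool$ must be closed under homomorphic equivalence. Their main theorem
says that, on the left, this is the only thing that separates the two models.
They left the corresponding question on the right open. There, the classes
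decided over $\bool$ are the Boolean combinations of constraint satisfaction
problems with finite templates. The question is thus whether the numbers of
solutions of such problems can reveal anything about the homomorphism type of
an input that solvability cannot.

The two sides behave quite differently. Left counts from connected structures
are local and additive over disjoint unions. Right counts are partition
functions; they are global and multiplicative, and an algorithm is free to
inspect their prime factorizations. To defeat an algorithm, one must therefore
make several partition functions agree exactly.

Our first result answers the question for undirected graphs: counting does not
help. Our second result applies to arbitrary schemas. It says that a class
closed under homomorphic equivalence has a right query algorithm over $\bool$
if and only if it has one over $\nat$ and has finite \emph{one-point index},
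that is, finitely many types under gluing at a single element. This answers the
question for all classes definable in monadic second-order logic, and for
constraint satisfaction problems whose templates have finitely many orbits. We
prove that the index condition is automatic for graphs; we do not prove this for
general schemas.

The proofs rest on an exact realization theorem for spin systems with positive
integer weights. We split such a system into independent factors and show that,
on these factors, every admissible rational weight avoiding finitely many primes
is, up to a power, the ratio of two gadgets. De las Cuevas and Cubitt \cite{DC}
proved that certain spin models simulate all others. There the couplings may be
tuned and the partition function is reproduced approximately, whereas here the
weights are given and no error is allowed. We use labelled gadgets as in
Freedman, Lov\'asz, and Schrijver \cite{FLS}, closure under products and sums as
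in the theory of functional clones \cite{BDGJM}, interpolation as in Dyer and
Greenhill \cite{DG}, and comparison with matrices of rank one, whose special
role is known from Bulatov and Grohe \cite{BG}.

\section{Preliminaries and Basic Concepts}

Fix a finite relational schema. A \emph{universe} is a class of finite
structures closed under isomorphisms, disjoint unions, and identification of two
elements. Examples are all finite structures, all database instances (structures
without isolated elements), and all \emph{graphs}, by which we mean undirected
graphs with loops allowed. Structures are taken from a fixed universe. We write
$A\to B$ if there is a homomorphism from $A$ to $B$, and we put
$\CSP(F)=\{A\mid A\to F\}$. Two structures are \emph{homomorphically equivalent}
if each maps to the other.

\begin{definition}
A class $\class{C}$ has a \emph{right query algorithm over $\nat$} if there are
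structures $F_1,\ldots,F_k$, the \emph{targets}, such that the numbers
$\hom(A,F_i)$ determine whether $A\in\class{C}$. It has one \emph{over $\bool$}
if it is a Boolean combination of finitely many classes $\CSP(F)$. Left query
algorithms are defined dually.
\end{definition}

A \emph{gadget} is a structure together with a map from a finite set of labels
to its elements. Homomorphisms of gadgets preserve labels. The \emph{gluing}
$G\otimes H$ is the disjoint union of $G$ and $H$ with equally labelled elements
identified. Given targets, the \emph{signature} $f_G$ assigns to each $i$ and
each assignment of the labels in $F_i$ the number of homomorphisms $G\to F_i$
that agree with it. Gluing multiplies signatures, and forgetting a label sums
over it.

Let $\class{C}$ be closed under homomorphic equivalence. A \emph{context} is a
sequence of operations that ends in an unlabelled structure, where an operation
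glues on a gadget, identifies two labelled elements, or renames or forgets a
label. For gadgets with the same labels, write $G\equiv H$ if every context sends
both into $\class{C}$ or both outside it. The \emph{one-point index} of
$\class{C}$ is the number of $\equiv$-classes of gadgets with one label.

The operations respect $\equiv$, and homomorphically equivalent gadgets are
equivalent. Thus the equivalence classes form a semilattice under $\otimes$. We
write $G\preceq H$ if $G\otimes H\equiv H$; this holds whenever $G\to H$. If the
counts into the targets decide $\class{C}$, then $f_G=f_H$ implies $G\equiv H$.

We will use three elementary lemmas. We write $v_p$ for the $p$-adic valuation.
A positive rational-valued function is a \emph{unit at} a set $S$ of primes if
all its values have $v_p=0$ for all $p\in S$.

\begin{lemma}\label{lem:power}
For every finite set $S$ of primes and every $R$, there is $M>R$ with the
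following property. Let $n$ be a positive multiple of $M$, let $p\in S$, and let
$z_1,\ldots,z_r$ be positive integers, where $r\le R$. If the least value of
$v_p(z_i)$ is $o$ and it is attained $r'$ times, then
$v_p(\sum_i z_i^n)=no+v_p(r')$.
\end{lemma}
\begin{proof}
Take $k$ with $2^k>R$, and let $M>\max(k,R)$ be divisible by the order of
$(\mathbb{Z}/p^k)^\times$ for each $p\in S$. Then $p^{-no}\sum_i z_i^n$ is
congruent to $r'$ modulo $p^k$.
\end{proof}

Let $L$ be a space of real functions on a finite set that is spanned by integer
vectors. Then $\exp L$ is the set of positive solutions of the binomial equations
given by the integer vectors orthogonal to $L$. A positive rational-valued $f$
lies in $\exp L$ if and only if $v_p\circ f\in L$ for all $p$. For a
multiplicative semigroup $\Sigma$ of such functions, let $L(\Sigma)$ be the real
span of all $v_p\circ f$ with $f\in\Sigma$.

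\begin{lemma}\label{lem:dense}
Every polynomial that vanishes on $\Sigma$ vanishes on $\exp L(\Sigma)$. Finitely
many polynomials, none identically zero on $\exp L(\Sigma)$, are simultaneously
non-zero at some member of $\Sigma$. If $\Sigma$ is a finite union of
subsemigroups, then one of them has the same space $L$.
\end{lemma}
\begin{proof}
Monomials are characters of $\Sigma$, distinct characters are linearly
independent, and monomials that agree on $\Sigma$ agree on $\exp L(\Sigma)$. This
gives the first claim. The second follows because a product of non-zero analytic
functions on $L(\Sigma)$ is non-zero. The third is the second applied to
binomials.
\end{proof}

The \emph{zigzags} of a real matrix $N$ are the matrices $(NN^\top)^iN$.

\begin{lemma}\label{lem:zigzag}
A polynomial that vanishes at all sufficiently long zigzags of $N$ vanishes
at~$N$.
\end{lemma}
\begin{proof}
By the singular value decomposition, its value at the $i$-th zigzag is
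$\sum_\lambda c_\lambda\lambda^i$ for all $i\ge0$, where $\lambda$ ranges over
finitely many positive reals. All $c_\lambda$ must be zero.
\end{proof}

\section{Counting vs.\ Existence}

For left query algorithms, the situation is completely understood.

\begin{theorem}\cite{CDKW}
A class of instances that is closed under homomorphic equivalence has a left
query algorithm over $\nat$ if and only if it has one over $\bool$.
\end{theorem}

We show that the same holds on the right for graphs.

\begin{theorem}\label{thm:graphs}
A class of graphs that is closed under homomorphic equivalence has a right query
algorithm over $\nat$ if and only if it has one over $\bool$.
\end{theorem}

This includes the setting of \cite{CFLX}, in which inputs and targets are
loopless. Indeed, an algorithm with loopless targets gives one answer on all
graphs with a loop, and these form a single homomorphic equivalence class.
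Moreover, a Boolean query whose target has a loop can be dropped.

Theorem~\ref{thm:graphs} will be derived from the following result, which is
valid in every universe.

\begin{theorem}\label{thm:general}
Let $\class{C}$ be closed under homomorphic equivalence. Then $\class{C}$ has a
right query algorithm over $\bool$ if and only if it has one over $\nat$ and its
one-point index is finite.
\end{theorem}

The next two sections develop the tools, and Section~\ref{sec:right} contains
the proofs of both theorems.

\section{Positive Systems}

Let $Y$ be a finite set partitioned into \emph{blocks}, and let $Y^{[m]}$ be the
set of $m$-tuples that lie within one block. A \emph{network} consists of
finitely many variables and finitely many functions on the sets $Y^{[m]}$, each
applied to a tuple of variables, possibly with repetitions. Some variables, at
least one, are \emph{free}, and the others are \emph{hidden}. The \emph{value} of
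the network is the product of its functions, summed over all assignments of the
hidden variables in the block of the free ones. A network is \emph{connected} if
its tuples cover all variables and form a connected hypergraph.

\begin{definition}
A \emph{positive system} $\M$ consists of non-empty sets $\M_m$, $m\ge1$, of
functions from $Y^{[m]}$ to the positive integers, and is closed under values of
connected networks. We put $L_m=L(\M_m)$, and we write $\Gamma_m$ for the group
of ratios of members of $\M_m$.
\end{definition}

We omit the index $m$ when it is clear. By Lemma~\ref{lem:dense}, $\exp L$ is
closed under values of connected networks. Since $1\in\exp L_2$, it is closed
under values of all networks.

\subsection{Decomposition into Sheets}

Suppose that each block $\beta$ comes with finitely many maps
$\theta_j:\beta\to P_j$. We call the sets $P_j$ \emph{sheets} and regard them as
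the blocks of their disjoint union $P$. For a function $g$ on $P^{[m]}$, put
$\widehat g(x)=\sum_j g(\theta_jx)$, where the sum is over the sheets of the block
of $x$.

\begin{proposition}\label{prop:sheets}
For every positive system there are such maps, with $|P_j|\ge2$, and algebras
$\A_m$ of real functions on $P^{[m]}$ that contain the constants and the
indicator of equality and are closed under values of networks, such that the
following hold for $K_m=\{\widehat g\mid g\in\A_m\}$.
\begin{enumerate}
\item $K_m\subseteq L_m$, and every member of $L_m$ has the form
$\sum_iu_i(x_i)+k(x)$ with $u_i\in L_1$ and $k\in K_m$.
\item Let $U\in\exp L_1$. Under the distribution proportional to $U$ on a block,
the maps $\theta_j$ are independent. Their laws form a positive function
$\nu_U\in\A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Averages are uniform over a block. The spaces $L_m$ are closed under permuting,
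identifying, and adding variables, and under $\ell\mapsto\log\E_ye^\ell$. By
differentiation, they are closed under joint cumulants in $y$, in particular
under averages and covariances. Let $H_m$ consist of the members of $L_m$ that
have mean zero in each variable. These spaces are closed under
\emph{contraction}, that is, under multiplying two functions and averaging over
a non-empty set of shared variables: take the covariance in one variable, and
then identify and average the others.

For a block $\beta$, let $V$ be the span of the slices $h(\cdot,z)$ on $\beta$,
where $h\in H_m$ and $m\ge2$. Let $Q\subseteq V\otimes V$ be the span of the
slices $h(\cdot,\cdot,z)$, where $m\ge3$. Let $\pi$ and $\Pi$ be the operators
that act on each block as the orthogonal projections onto $V$ and $Q$. Each is a
polynomial without constant term in a finite sum of contractions $hh^\top$.
Hence $\pi\in H_2$ and $\Pi\in H_4$.

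The joint cumulant $c_m$ of $\pi(x_1,y),\ldots,\pi(x_m,y)$ lies in $H_m$ and
represents the $m$-th cumulant form on $V$. A non-constant random variable with
finite range is not Gaussian, so it has a non-zero cumulant of order at least
three. Therefore the operator $\Delta=\sum_{3\le m\le m_0}c_mc_m^\top$, in which
$m-1$ variables are contracted, is positive definite on $V$ for large $m_0$. It
is an average of slices of a member of $H_4$, so $\Delta\in Q$. Likewise,
$h\Delta\in Q$ for all $h\in H_2$.

\step{Splitting $V$.} On $V^{\otimes3}$, the operator $\Pi_{12}\Pi_{23}$ is a
contraction, so it belongs to $H_6$. Its image is therefore fixed by $\Pi_{23}$
and by $\Pi_{13}$. In particular,
$\Pi_{12}\Pi_{23}=\Pi_{23}\Pi_{12}\Pi_{23}$ is symmetric, so $\Pi_{12}$ and
$\Pi_{23}$ commute. Write $\Pi=\sum_sA_s\otimes B_s$ with both families linearly
independent. Then each $A_s$ commutes with each $B_t$. The two families have the
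same span, because $Q$ is invariant under exchanging the factors, and this span
is closed under transposition. It thus consists of commuting normal operators.

Let $W_a$ be their joint complex eigenspaces. The complexification of $Q$ is the
sum of the spaces $W_a\otimes W_b$ over the pairs in a symmetric relation. This
relation is transitive by the statement about $\Pi_{13}$. It relates each $W_a$
to its complex conjugate, because $\Delta\in Q$ is positive definite. Its classes
thus give a real orthogonal decomposition $V=\bigoplus_jV_j$ with
$Q=\bigoplus_jV_j\otimes V_j$. It follows that, on $\beta$,
\begin{equation}\label{eq:diag}
H_m\subseteq\bigoplus_jV_j^{\otimes m}\qquad(m\ge2),
\end{equation}
where for $m=2$ we use that $h\Delta$ and $\Delta$ lie in $Q$.

By \eqref{eq:diag}, all mixed cumulants vanish, so the spaces $V_j$ are mutually
independent families of random variables. If $h\in H_m$ and $m\ge3$, then
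$h(x,x,z)-\E_xh(x,x,z)$ lies in $H_{m-1}$. Hence the product of two members of
$V_j$ lies in $V+\mathbb{R}$, and by independence in $V_j+\mathbb{R}$. So
$V_j+\mathbb{R}$ is the algebra of all functions of a surjection
$\theta_j:\beta\to P_j$.

\step{The algebras.} Let $\nu$ be the law of $\theta_j$, and put
$\varpi(z,z')=[z=z']/\nu(z)-1$. Then $\pi=\widehat\varpi$, and $\Pi$ is obtained
in the same way from $\varpi(x_1,y_1)\varpi(x_2,y_2)$. Let $\A_m$ consist of all
$g$ such that $\widehat{g'}\in L_{m+2}$, where
$g'(x,z,z')=g(x)\varpi(z,z')$. These spaces contain $1$, and they are closed
under substitution of variables and under $\nu$-averages. By independence,
\[
\E_{z'}\Big[\sum_jg_1(\theta_jx)\varpi(\theta_jz,\theta_jz')
\sum_lg_2(\theta_lx)\varpi(\theta_lz',\theta_lz'')\Big]
=\sum_j(g_1g_2)(\theta_jx)\varpi(\theta_jz,\theta_jz''),
\]
so they are algebras. If $\widehat g\in L_m$ and $g$ has $\nu$-mean zero in some
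variable, then taking the covariance with $\Pi$ shows that $g\in\A_m$. In
particular, $\varpi\in\A_2$.

An algebra of functions on a finite set that contains the constants is closed
under composition with arbitrary real functions. Hence $\A$ contains $1/\nu$ and
the indicator of equality, and so it is closed under networks. For $g\in\A_m$,
apply the definition to $g/(|P_j|-1)$, set $z=z'$, and average over $z$. This
gives $\widehat g\in L_m$. Finally, every member of $L_m$ is the sum of its
averaged components, each of which has mean zero in the variables on which it
depends. Those with at least two variables lie in $K_m$ by \eqref{eq:diag}, and
the others lie in $L_1$. This proves the first statement.

For the second, let $u(x)$ be the logarithm of the sum of $U(y)$ over all $y$ with
$\theta_jy=\theta_jx$ for all $j$. It is the limit of
$\log\sum_yU(y)\exp(-t\sum_j[\theta_jx\ne\theta_jy])$ as $t\to\infty$, so
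$u\in L_1$. Take $v_1,\ldots,v_r$ from distinct spaces $V_j$, where $r\ge2$. The
joint cumulant of $u(y),\pi(x_1,y),\ldots,\pi(x_r,y)$ lies in $H_r$, so that of
$u,v_1,\ldots,v_r$ vanishes by \eqref{eq:diag}. By independence, the latter
equals $\E[uv_1\cdots v_r]$. Since $u$ is a function of the $\theta_j$, we get
$u-\E u=\widehat g$ for some $g$ of mean zero, and $g\in\A_1$ by the above. Thus
the joint law of the $\theta_j$ is proportional to $\prod_je^{g(z_j)}$.
\end{proof}

Every $f\in\exp L_m$ therefore has a \emph{factorization}
$f(x)=\prod_iU_i(x_i)\prod_j\bar f(\theta_jx)$, with $U_i\in\exp L_1$ and
$\bar f\in\A_m$ positive. Given a network with a factorization of each of its
functions, let $U_v$ be the product of all unary factors at the variable $v$. By
Proposition~\ref{prop:sheets}, the value of the network on a block $\beta$ is
\begin{equation}\label{eq:shadow}
\prod_{v\text{ free}}U_v(x_v)\cdot
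\prod_{v\text{ hidden}}\Big(\sum_{y\in\beta}U_v(y)\Big)\cdot
\prod_j\bar F(\theta_jx).
\end{equation}
Here $\bar F\in\A$, the \emph{shadow}, is the value of the network over $P$ that
has $\bar f$ in place of each $f$ and the additional factor $\nu_{U_v}$ at each
hidden variable. Write $f\approx f'$ if $f/f'\in\exp K$. By \eqref{eq:shadow},
networks over $\exp L$ respect $\approx$.

The \emph{atoms} of $\A_m$ are the minimal non-empty sets whose indicators lie in
$\A_m$. The space $K_m$ is spanned by the vectors
$n_\tau(x)=|\{j\mid\theta_jx\in\tau\}|$, where $\tau$ is an atom. Their entries
are integers between $0$ and $\log_2|Y|$, so for given $Y$ and $m$ there are only
finitely many possible spaces $K_m$. Moreover, since $L_1$ and $K_m$ are spanned
by integer vectors, every member of $\M$ has a power with a rational-valued
factorization.

We also need to handle matrices with zero entries. Let $N$ be a non-negative
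function on $Y^{[2]}$ with no zero row or column. Define $N^\circ(x,y)$ as the sum
of row $x$, times the sum of column $y$, divided by the sum of $N$ over the
block.

\begin{lemma}\label{lem:rankone}
Assume that all sufficiently long zigzags of $N$ lie in $\exp L_2$. Let $F$ be the
value of a network of copies of $N$, and let $F^\circ$ be its value with
$N^\circ$ in place of $N$. Then $N^\circ\in\exp L_2$, and on the support of $F$
the ratio $F/F^\circ$ agrees with a member of $\exp K$.
\end{lemma}
\begin{proof}
If $N\in\exp L_2$, then $N\approx U_1(x)U_2(y)$ for some $U_1,U_2\in\exp L_1$.
Hence $N^\circ\approx N$ and $F^\circ\approx F$. For a fixed set of arguments on
which $F$ is positive, both conclusions amount to polynomial identities in the
entries of $N$. These hold at the long zigzags, so Lemma~\ref{lem:zigzag} applies.
\end{proof}

\subsection{Exact Realization}

The group $\Gamma_m$ satisfies the same algebraic identities as $\exp L_m$, but
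this says nothing about which rational functions it contains. The next theorem
supplies that information.

\begin{theorem}\label{thm:realize}
For every positive system and every $m$, there is a finite set $S$ of primes such
that every rational-valued member of $\exp K_m$ that is a unit at $S$ has a
positive power in $\Gamma_m$.
\end{theorem}

The idea is to make networks compute integers by cancellation, and to do so
economically enough that their values fill an arithmetic progression almost as
long as its terms are large.

\begin{proof}
It suffices to show, for each atom $\tau$ of each $\A_m$, that $p^{n_\tau}$ has a
positive power in $\Gamma_m$ for all but finitely many primes $p$. The size of a
sheet is a function in $\A$, so all sheets that meet $\tau$ have the same size
$q$. We argue by downward induction on $q$, for all $m$ simultaneously.

\step{Step 1: Units.} We claim that, for every $n$ and every finite $S$, the group
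$\Sigma$ of members of $\Gamma_n$ that are units at $S$ satisfies
$K_n\subseteq L(\Sigma)$.

Take $M$ from Lemma~\ref{lem:power} with $R=|Y|$. Sort the $M$-th powers $w(x,y)$
of members of $\M_{n+1}$ according to the sets of $y$ that minimize
$v_p(w(x,y))$, for all $x$ and all $p\in S$. This gives finitely many semigroups,
and by Lemma~\ref{lem:dense} one of them has the space $L_{n+1}$. Put
$F(w)=\sum_yw(x,y)$. For $w,w',w''$ in this semigroup, Lemma~\ref{lem:power} shows
that
\[
\frac{F(ww'w'')\,F(w)}{F(ww')\,F(ww'')}\in\Sigma .
\]
By Lemma~\ref{lem:dense}, this expression lies in $\exp L(\Sigma)$ for all
$w,w',w''\in\exp L_{n+1}$. Differentiating its logarithm at $w=w'=w''=1$, we find
that $L(\Sigma)$ contains the covariance in $y$ of any two members of $L_{n+1}$.
Every $\widehat g\in K_n$ is such a covariance, namely that of $\pi(x_1,y)$ and
$\widehat{g'}$, where $g'(x,y)=g(x)\varpi(x_1,y)/\varpi(x_1,x_1)$.

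\step{Step 2: Pure interactions.} A \emph{wire} is a tuple of $2q$ variables,
divided into two halves. A state $w$ of a wire in a sheet is \emph{valid} if each
half lists every element of the sheet exactly once. In this case, let $\sigma(w)$
be the sign of the permutation that takes one half to the other. Otherwise, let
$\sigma(w)=0$. Then $\sigma\in\A_{2q}$, and $\sigma$ vanishes on all sheets whose
size is not $q$.

We claim that, for every tuple $y$ of variables, possibly empty, and every
$r\ge1$, the group $\Gamma$ contains a function
\begin{equation}\label{eq:pure}
\rho(y,w_1,\ldots,w_r)=\prod_{j:\,|P_j|=q}
\mu(\theta_jy)^{\sigma(\theta_jw_1)\cdots\sigma(\theta_jw_r)},
\end{equation}
where $\mu$ is positive, rational-valued, and nowhere equal to $1$, and
$\mu+1/\mu$ takes different values on different atoms. If $y$ is empty, then
$\mu$ depends only on the sheet. The factor on the right, extended by $1$ to the
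other sheets, will belong to $\A$.

Let $n$ be the number of variables, and let $S$ contain the exceptional primes of
all atoms of $\A_n$ on larger sheets. For $\rho_0\in\Sigma$, put
$\rho=\prod_\xi(\rho_0\circ\xi)^{\mathrm{sgn}\,\xi}$, where $\xi$ ranges over the
permutations that fix $y$ and preserve each half of each wire. The unary factors
cancel, so $\log\rho=\widehat g$, where $g\in\A_n$ is antisymmetric in each half.
Thus $g$ vanishes whenever a half contains a repetition. It follows that $g=0$ on
smaller sheets, and that $g=\log\mu(y)\prod_i\sigma(w_i)$ on sheets of size $q$,
for some $\mu$.

Each tuple $z$ from a sheet lifts to a tuple $x$ whose images in all other sheets
are constant tuples, and then $e^{g(z)}=\rho(x)$. Hence $e^g$ is rational-valued
and a unit at $S$, and each value of $\mu$ is a Laurent monomial in the values of
$\rho_0$. If $\rho_0$ ranged over $\exp K_n$, then $\log\mu$ could take arbitrary
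values on the atoms, or an arbitrary constant value if $y$ is empty. By Step~1
and Lemma~\ref{lem:dense}, some $\rho_0\in\Sigma$ therefore gives $\mu(y)\ne1$
everywhere and $\mu(y)\ne\mu(y')^{\pm1}$ for $y,y'$ in different atoms. After
passing to a power of $\rho$, the induction hypothesis lets us divide out the
contribution of the larger sheets. This proves the claim.

\step{Step 3: Devices.} A \emph{device} is a connected network over $\M$, with
rational-valued factorizations, whose free variables form two wires $e,e'$ (the
\emph{ports}), some \emph{data wires}, and possibly a tuple $y$ of \emph{plain}
variables. We require $U_v$ to be the same throughout each half of a free wire.
The signs of valid data wires are called \emph{bits}. A \emph{family} consists of
devices with the same variables and the same functions $U_v$. It \emph{computes}
functions $\Phi_i$ of $y$ and the bits, which may also depend on the sheet, if
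its shadows are
\begin{equation}\label{eq:device}
\alpha+\gamma\,\Phi_i\,\sigma(e)\sigma(e').
\end{equation}
Here $\Phi_i$ is read as zero unless all data wires are valid; $\alpha$ and
$\gamma$ do not depend on $i$; $\alpha$ is invariant under permutations within
each half of a port; and $\gamma$ is a non-zero constant on each sheet of
size~$q$.

Two families are put \emph{in series} by identifying a port of one with a port of
the other and hiding it. They may also share data wires and plain variables. The
cross terms in the product of the shadows cancel, since $\sigma$ is odd and
$\alpha$ is even under a transposition within a half. So the series computes the
products of the functions, and its $\alpha$ is the corresponding sum of products
of the two functions $\alpha$. Hiding a data wire sums $\Phi_i$ over its bit,
because the weight $\prod_v\nu_{U_v}$ is constant on valid states. Hiding a plain
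variable $v$ sums $\Phi_i$ with weight $\nu_{U_v}$.

We now construct the basic devices. Given $r$ wires, apply Step~2 with $2r$
wires. For a given wire with halves $u,u'$, substitute either $(u,u'),(u,u)$ or
$(u,u),(u',u')$ for two of the wires in \eqref{eq:pure}. The product of the two
signs is zero if the given wire is not valid. Otherwise, it is the sign of the
wire in the first case and $1$ in the second. Replace $\mu$ by $\mu^{2^r}$. By
Fourier expansion on $\{\pm1\}^r$, for every integer-valued function $\Phi$ of the
bits we obtain a member $\rho_\Phi$ of $\Gamma$ with factor
$\mu^{\Phi\sigma(e)\sigma(e')}$ on each sheet.

For finitely many $\Phi$, choose $W\in\M$ with a rational-valued factorization
such that all $W\rho_\Phi$ lie in $\M$. By multiplying permuted copies, we make
$W$ and its factorization invariant under permutations within halves and under
permutations of the data wires. The devices $W\rho_\Phi$ give the following.
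\begin{itemize}
\item \emph{Gates.} If $y$ is empty and all $\Phi$ take values $\pm1$, they form a
family computing these functions, because
$\mu^{\pm1}=(\mu+\mu^{-1})/2\pm(\mu-\mu^{-1})/2$. Summing over additional hidden
bits, we can compute any finite set of integer-valued functions of the bits. The
function $\alpha$ of a gate is invariant under permutations of the data wires.
\item \emph{Readers.} With plain variables $y$, one bit, and $\Phi$ taking the
values $1$ and $2$, we get a device that computes $\psi(y)$ or
$\psi(y)\lambda(y)$ according to the bit. Here $\psi$ is nowhere zero and
$\lambda=\mu+1/\mu$. A series of $T$ readers and a gate then computes
$\psi(y)^Tp(\lambda(y))$ for any integer polynomial $p$ of degree at most $T$,
which may also depend on a further bit.
\end{itemize}
Since $\lambda$ separates atoms, there is a \emph{selector}: a device with $m$
plain variables and no data wires whose function is non-zero exactly on $\tau$.

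Fix a sheet $P_0$ that meets $\tau$. The \emph{size} of a family is the largest
absolute value of $\alpha/\gamma$ on $P_0$, and its \emph{denominator} is the
least common denominator of these values. Fix $\varepsilon=1/100$.

\step{Step 4: Digits.} We claim that, for all large $a$, there is a family of size
and denominator at most $a^\varepsilon$ that computes functions
$\Phi_0,\ldots,\Phi_{2a}$ of the bits such that
\[
\Phi_D(\mathbf b_0)=1\qquad\text{and}\qquad
\sum_{\mathbf b}c(\mathbf b)\Phi_D(\mathbf b)=D\qquad(0\le D\le2a),
\]
for some assignment $\mathbf b_0$ and some integer-valued $c$. Its free variables
and their functions $U_v$ do not depend on $a$. The saving comes from sharing a
table of all short bit patterns, as in Lupanov's method \cite{Lup}.

Rename the values of a bit as $0$ and $1$. Put in series a gate for the row vector
$(1,0)$ and $\ell$ gates for the matrices
$\bigl(\begin{smallmatrix}1&\eta_t\\0&2\end{smallmatrix}\bigr)$ with
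$\eta_t\in\{0,1\}$, consecutive gates sharing a hidden data wire. This family, the
\emph{counter}, computes all vectors $(1,k)$ with $0\le k<2^\ell$. Its size and
denominator are $2^{O(\ell)}$.

Next let $d=2^h$, and introduce a data wire $w_s$, called a register, for each
$s\in\{0,1\}^d$. Given a word $s_1\cdots s_\ell$, modify the counter so that its
$t$-th gate reads $\eta_t$ from $w_{s_t}$. Append a gate with $h$ further data
wires, which encode an address $i\in\{1,\ldots,d\}$, that computes the indicator
of the condition that each $w_s$ carries the $i$-th bit of $s$. Hide the
registers. At address $i$, the resulting device computes $(1,u_i)$, and the word
corresponds bijectively to the vector $u\in\{0,\ldots,2^\ell-1\}^d$.

These devices need not form one family, so we select a large family among them.
Words in which each letter occurs equally often give the same functions $U_v$ and
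the same $\gamma$, and there are at most $(\ell+1)^{2^d}$ such classes of words.
Within a class, the values of $\alpha$ on all sheets are bounded by $C_hC^\ell$
and have a common denominator bounded by $C_hC^\ell$, where $C$ does not depend on
$h$. Indeed, all gates but the last are fixed, and for a variable in a register
that is used $t$ times, $\nu_{U_v}$ has a denominator $O_h(2^{O(t)})$. The same
bounds hold for the numerator and the denominator of $\gamma$.

The key point is that $\alpha$ is symmetric in the address wires, so it is
determined by $h^{O(1)}$ of its values. A class thus has at most
$(C_hC^\ell)^{h^{O(1)}}$ possible functions $\alpha$. If $h$ is large and $\ell$ is
large in terms of $h$, we obtain a single family, the \emph{table}, that realizes
a set $\mathcal U$ of at least $2^{d\ell/2}$ vectors.

Put $\ell=\lceil(4/d)\log_2a\rceil$, and take a prime $p$ with $2a<p\le4a$. Then
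$2^\ell<p\le|\mathcal U|$. We use linear hashing \cite{CW}. For a random
$c'\in\{0,\ldots,p-1\}^d$ and independent uniform $u,u'\in\mathcal U$, the
probability that $c'\cdot u$ and $c'\cdot u'$ are congruent modulo $p$ is less
than $2/p$. So for some $c'$, the numbers $c'\cdot u$ cover more than half of the
residues. Every $D$ with $0\le D\le2a$ can then be written as
\[
D=c'\cdot u+c'\cdot u'-kp,\qquad u,u'\in\mathcal U,\quad 0\le k<2d\,2^\ell .
\]
Two tables and a counter in series compute a function that has $1$, all $u_i$, all
$u'_i$, and $k$ among its values, at fixed arguments. This gives $\Phi_D$,
$\mathbf b_0$, and $c$. The size and denominator are $O_h(2^{O(\ell)})$, which is
at most $a^\varepsilon$ once $h$ is fixed large enough and $a$ is large.

\step{Step 5: A base.} We claim that there are devices with one bit that compute,
on $P_0$, a pair $(a,b)$ of coprime positive integers with $a\ge2b$, where $a$ is
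arbitrarily large, the size is $O(a)$, and the denominator is at most
$a^\varepsilon$. Again, the functions $U_v$ at the free variables do not depend on
$a$.

Since $\A_2$ contains the indicator of equality, there is $f\in\M_2$ with a
rational-valued factorization such that some cross-ratio
$\bar f(x,y)\bar f(x',y')/(\bar f(x,y')\bar f(x',y))$ on $P_0$ differs from $1$.
Attach $f^k$ and an even number $T$ of readers to two plain variables, and hide
these variables. Their weight on $P_0^2$ is proportional to a positive integer
vector $w$ with coprime entries, which is constant on atoms. Its largest entry
$\|w\|$ tends to infinity with $k$, as the cross-ratio shows. After scaling by a
constant that depends only on $T$, the numbers
\[
b_t=\sum_yw(y)\psi(y)^T\lambda(y)^t\qquad(0\le t\le T)
\]
are linear forms in $w$ with fixed positive integer coefficients. In particular,
$b_t=\Theta(\|w\|)$.

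Group the terms by the $n\le q^2$ values of $\lambda$. Any $n$ of these forms are
linearly independent, since a generalized Vandermonde matrix with distinct
positive nodes is non-singular. Hence there is a fixed positive integer $\delta$
that is divisible by every common divisor of any $n$ of the $b_t$. Considering one
prime at a time, we see that $\prod_{t=1}^T\gcd(b_0,b_t)$ divides
$\delta^Tb_0^n$. Thus $\gcd(b_0,b_t)\le\delta b_0^{n/T}$ for some $t$. Choose a
constant integer $C$ with $Cb_0\ge2b_t$, and append a gate, from one fixed family,
so as to compute $(Cb_0,b_t)$. Move the greatest common divisor $g$ of this pair
into $\gamma$. The size is then $O(\|w\|/g)=O(a)$, and the denominator is
$O(g)=O(\|w\|^{q^2/T})$. For large fixed $T$, this proves the claim.

\step{Step 6: A long progression.} Fix a large $a$ from Step~5, and put $s$ stages
in series. Stage $i$ consists of the device for $(a,b)$, the device for a digit
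$D_i$, and a control gate; all data wires are hidden. The control gates pass along
a state, which is either empty or an assignment $\mathbf b$, and an initial gate
makes it empty. While it is empty, a stage selects $a$. It then either feeds
$\mathbf b_0$ to its digit device and leaves the state empty, or feeds it an
arbitrary $\mathbf b$ and records $\mathbf b$. Once an assignment is recorded,
every later stage preserves it, selects $b$, and feeds $\mathbf b_0$. A final gate
has value $c(\mathbf b)$ on $\mathbf b$ and zero on the empty state. On $P_0$, this
family computes $az$, where
\[
z=\sum_{i=1}^sD_ia^{i-1}b^{s-i}.
\]
Put $X=a^s$. Every integer $z\in[X,2X]$ has this form. Indeed, since $a$ and $b$
are coprime, we can choose $D_1,\ldots,D_{s-1}\in[0,a)$ in turn so that the
remainder is divisible by $a^{s-1}$. These terms add up to at most $X$, because
$a\ge2b$, and so $0\le D_s\le2a$.

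Append the selector, identify the two remaining ports, and hide them. We obtain
functions $f_z\in\M_m$ whose shadows lie in $\A_m$ and do not depend on $z$ outside
$\tau$. On $\tau$, the shadow is a non-constant affine function of $z$, which we
make increasing by choosing the sign of the final gate. By \eqref{eq:shadow},
\[
\frac{f_z}{f_{z'}}=\Big(\frac{A+Bz}{A+Bz'}\Big)^{n_\tau}
\]
for coprime positive integers $A$ and $B$. The wires that connect the devices of a
stage, and their functions $U_v$, do not depend on $a$. Steps~4 and~5 therefore
show that $A/B\le C_0(Ca^{1+\varepsilon})^s$ and that $B$ divides $C_0B_0^s$, where
$B_0\le Ca^{2\varepsilon}$. Here $C$ is independent of $a$ and $s$, and the
integers $C_0$ and $B_0$ are independent of $s$. For large $a$ and then large $s$,
we have $B\le X^{0.03}$ and $A\le X^{1.05}$.

\step{Step 7: From the progression to primes.} Let $\Lambda$ be the group of
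positive rationals $r$ such that $r^{n_\tau}$ has a positive power in $\Gamma_m$.
The quotient of the positive rationals by $\Lambda$ is torsion-free. Let $\varphi$
be the quotient map, and put $A'=A+BX$. Then $\varphi(A'+Bz)$ is constant for
$0\le z\le X$.

Let $n\in[X^{0.1},X^{0.5}]$ be coprime to $B$. Choose the least positive $t$ for
which $tn=A'+Bz$ with an integer $z\ge0$. Then $z\le n$ and $t\le A'/n+B$, so
$z+t\le X$. Thus both $tn$ and $t(n+B)$ lie in the progression, and
$\varphi(n)=\varphi(n+B)$. On this range, $\varphi(n)$ therefore depends only on
$n$ modulo $B$. Each invertible residue has a representative in
$[X^{0.1},X^{0.2}]$, so we obtain a homomorphism from the finite group
$(\mathbb{Z}/B)^\times$ to a torsion-free group. It must be trivial. Finally, let
$p$ be any prime that does not divide $C_0B_0$. For large $s$, some $n$ and $pn$
both lie in the range and are coprime to $B$. Hence $p\in\Lambda$, which completes
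the induction.
\end{proof}

\section{Loops vs.\ Partition Functions}

For a square matrix $N$ and a multidigraph $D$, let
$Z_N(D)=\sum_x\prod_{uv}N(x_u,x_v)$, where $x$ assigns an index of $N$ to each
vertex and the product is over the edges of $D$. If some vertices are designated
as \emph{terminals} and are not summed over, we call the resulting function the
\emph{value} of $D$.

\begin{theorem}\label{thm:loop}
Let $N_1,\ldots,N_k$ be square matrices with non-negative integer entries. There
are connected multidigraphs $D$ and $D'$, each with an edge, such that $D$ is
acyclic, $D'$ has a loop, and $Z_{N_i}(D)=Z_{N_i}(D')$ for all $i$.
\end{theorem}

\begin{proof}
Call a connected acyclic multidigraph \emph{ordered} if its terminals are numbered
and there is an edge from each terminal to each later one. Substituting an ordered
multidigraph with two terminals for every edge preserves acyclicity, and it
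preserves the presence of a loop. We may thus replace the matrices by the values
of such a multidigraph.

In a large transitive tournament, color each pair of vertices by the supports of
the $k$ values obtained by making this pair the terminals. By Ramsey's theorem,
there is a homogeneous set with at least three vertices and with more vertices
than any $N_i$ has indices. Replace the matrices by the values of a pair from this
set, and let $N$ be their direct sum. By homogeneity, the non-zero rows and the
non-zero columns of $N$ have the same index set $Y$, and for every $x\in Y$ there
are $w,y$ such that $N(w,x)$, $N(x,y)$, and $N(w,y)$ are positive. Hence row $x$
and column $x$ lie in the same component of the bipartite support graph of $N$.
These components partition $Y$ into blocks. By the pigeonhole principle, each block
contains some $x$ with $N(x,x)>0$. If $Y$ is empty, an edge and a loop prove the
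theorem, so assume that it is not.

Let $\M_m$ consist of the everywhere positive values on $Y^{[m]}$ of connected
acyclic multidigraphs with $m$ terminals and no directed path from one terminal to
another. This is a positive system, and it contains the long zigzags of $N$. Take a
non-empty set $S$ as in Theorem~\ref{thm:realize}, with $m=1$.

It suffices to find connected multidigraphs $D$ and $D'$ on the same vertices, with
one terminal, such that $D$ is acyclic, $D'$ has a loop, each vertex has the same
in-degree and out-degree in both, and their values $F$ and $F'$ are positive and
have the same valuations at $S$. Indeed, the equality of degrees gives
$F^\circ=F'^\circ$. By Lemma~\ref{lem:rankone} and Theorem~\ref{thm:realize}, we
then have $F^eW=F'^eW'$ for some $e\ge1$ and $W,W'\in\M_1$. Gluing at the terminal
gives the required pair.

\step{Step 1: Reduction to relations.} For the value $f$ of an ordered
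multidigraph, a block $\beta$, and $p\in S$, let $R_{\beta,p}(f)$ be the set of
tuples from $\beta$ on which $v_p\circ f$ is least. Fix a number of terminals larger
than $|Y|^{|Y||S|}$, and choose $f$ so as to minimize
$\sum_{\beta,p}|R_{\beta,p}(f)|$. Pick one tuple from each of these sets. There are
two coordinates $j<l$ that agree in every picked tuple.

Let $N^*(x_j,x_l)$ be the sum of $f^M$ over the other coordinates, with $M$ as in
Lemma~\ref{lem:power}. By that lemma, $v_p\circ N^*$ is smaller on the projection
of $R_{\beta,p}(f)$ than anywhere else on $\beta^2$. It is also constant on this
projection, since otherwise $f^{M'}N^*(x_j,x_l)$, for large $M'$, would contradict
the choice of $f$. Thus $N^*$ is the value of an ordered multidigraph with two
terminals, and each relation $R_{\beta,p}(N^*)$ contains a pair $(x,x)$.

\step{Step 2: Choice of weights.} By Lemmas~\ref{lem:dense} and~\ref{lem:zigzag},
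there is $g\in\M_1$ such that $g(x)$ determines $N^*(x,x)$; indeed, replacing $N$
by a long zigzag turns $N^*(x,x)$ into a member of $\M_1$. Fix also $g_0\in\M_2$.
Given $n$, consider weights
\[
\omega(x_0,\ldots,x_n)=g_0(x_0,x_1)\prod_{j=1}^ng(x_j)^{m_j},\qquad m_j\in\nat .
\]
For $\iota=(x_0,p)\in Y\times S$, let $R_\iota=R_{\beta,p}(N^*)$, where $\beta$ is
the block of $x_0$. Let $\langle\phi\rangle_\iota$ be the sum of $\omega\phi$ over
all $x_1,\ldots,x_n$ such that $(x_j,x_l)\in R_\iota$ whenever $j<l$. By Step~1,
$\langle1\rangle_\iota$ is a positive integer. Choose the $m_j$ so as to minimize
$\sum_\iota v_p\langle1\rangle_\iota$.

For $V\subseteq\{1,\ldots,n\}$, let $t_V$ indicate that $(x_j,x_j)\notin R_\iota$
for all $j\in V$. If $|V|>|Y|$, then $t_V$ vanishes on the range of summation,
because two of these $x_j$ coincide. We claim that
\begin{equation}\label{eq:marginal}
v_p\langle t_V\rangle_\iota\ge v_p\langle1\rangle_\iota-C
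\end{equation}
for an integer $C$ that does not depend on $n$, $V$, or $\iota$.

Let $|V|\le|Y|$. With fixed, rapidly increasing exponents, a product $G$ of powers
of the $g(x_j)$, $j\in V$, determines each of them, and hence determines $t_V$. Its
values lie in a fixed set of $r$ positive integers. Let $o_\iota$ be the least
valuation of $\langle[G=z]\rangle_\iota$ over these values $z$. Then $o_\iota$ is a
lower bound for both $v_p\langle t_V\rangle_\iota$ and
$v_p\langle1\rangle_\iota$. Consider the exponents $1\le e\le r|Y||S|$. By
inverting generalized Vandermonde matrices, we find a constant $c$ such that, for
each $\iota$, at most $r-1$ of them satisfy
$v_p\langle G^e\rangle_\iota>o_\iota+c$. Some $e$ therefore satisfies this for no
$\iota$. Since $\omega G^e$ is an admissible weight, minimality gives
$\sum_\iota(v_p\langle1\rangle_\iota-o_\iota)\le c|Y||S|$. This proves
\eqref{eq:marginal}.

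\step{Step 3: Placing the loops.} We use Ramsey's theorem and the periodicity of
binomial coefficients, tools that are familiar from the study of polynomials modulo
composite numbers \cite{BBR}. Choose $s\ge1$ such that $p^{C+1}$ divides
$\binom si$ for all $p\in S$ and $1\le i\le|Y|$. For large $n$, there is a set
$I\subseteq\{2,\ldots,n-1\}$ of size $s$ such that, for $V\subseteq I$, the residue
of $p^C\langle t_V\rangle_\iota/\langle1\rangle_\iota$ modulo $p^{C+1}$ depends only
on $\iota$ and $|V|$. Expanding the product, we obtain
\begin{equation}\label{eq:loops}
\Big\langle\prod_{j\in I}(1-t_{\{j\}})\Big\rangle_\iota\Big/
\langle1\rangle_\iota\equiv1\pmod p .
\end{equation}

Start with the transitive tournament on $1,\ldots,n$. To form $D$, add the edges
$1\to j$ and $j\to n$ for each $j\in I$. To form $D'$, add instead an edge $1\to n$
and a loop at $j$ for each $j\in I$. In both, replace every edge by $M$ parallel
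copies of the multidigraph for $N^*$, and attach the multidigraphs for the factors
of $\omega$, with $x_0$ as the terminal. Then $D$ is acyclic, $D'$ has a loop, and
their degrees agree.

Let $E$ be the common number of edges before the replacement, and let $o$ be the
value of $v_p\circ N^*$ on $R_\iota$. For suitable $M$, Lemma~\ref{lem:power} gives
\[
v_pF(x_0)=MEo+v_p\langle1\rangle_\iota,\qquad
v_pF'(x_0)=MEo+v_p\Big\langle\prod_{j\in I}(1-t_{\{j\}})\Big\rangle_\iota .
\]
These are finite and equal by \eqref{eq:loops}.
\end{proof}

\section{Right Query Algorithms}\label{sec:right}

Throughout this section, $\class{C}$ is closed under homomorphic equivalence and is
decided by the counts into targets $F_1,\ldots,F_k$. We first show how to remove the
exceptional primes of Theorem~\ref{thm:realize} from a ratio of signatures.

\begin{lemma}\label{lem:kinds}
The gadgets with a given set of labels fall into finitely many \emph{kinds} with the
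following property. If $G$ and $G'$ are of the same kind and $S$ is a finite set of
primes, then $G$ and $G'$ are homomorphically equivalent, respectively, to two
gadgets whose signatures have the same support and the same valuations at $S$. If
$G$ and $G'$ are connected and have a label, these gadgets can be taken connected.
\end{lemma}

\begin{proof}
List the unlabelled elements of $G$ as $u_1,\ldots,u_n$. Fix a point $x$ in the
support of $f_G$ and a prime $p$. Let $R_n$ be the set of assignments of
$u_1,\ldots,u_n$ that extend $x$ to a homomorphism. Given $R_j$, count the
extensions in $R_j$ of each assignment of $u_1,\ldots,u_{j-1}$. Let $b_j(x,p)$ be
the least valuation of a positive count, and let $R_{j-1}$ consist of the
assignments that attain it. The counts are bounded by the sizes of the targets, so
the vectors $b_j$, indexed by all $x$ and all primes, come from a fixed finite set.
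Let $c_1,\ldots,c_t$ be the distinct members of $b_n,b_{n-1},\ldots,b_1$, in order
of first appearance. The kind of $G$ consists of this list and the support of
$f_G$.

Let $G_n$ be $G$ with all $u_j$ labelled. Obtain $G_{j-1}$ by gluing $n_j$ copies
of $G_j$ and forgetting the label of $u_j$, where $n_j$ is a multiple of the number
$M$ from Lemma~\ref{lem:power}. Then $G_0$ is homomorphically equivalent to $G$.
Let $p\in S$. By downward induction and Lemma~\ref{lem:power}, the least valuation
$o_j$ of $f_{G_j}$ over $x$ is attained exactly on $R_j$, where $o_n=0$ and
$o_{j-1}=n_jo_j+b_j(x,p)$. The valuations of $f_{G_0}$ at $S$ are thus given by
\[
\sum_jn_1\cdots n_{j-1}\,b_j=\sum_i\lambda_ic_i,\qquad\text{where}\quad
\lambda_i=\sum_{j:\,b_j=c_i}n_1\cdots n_{j-1}.
\]

Consider the convex cone generated by all the vectors $\lambda$ so obtained. For
each $i$, its closure contains a vector whose $i$-th coordinate is positive and
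whose later coordinates are zero. To see this, take the largest $j$ with
$b_j=c_i$, and let $n_{j-1}$ tend to infinity; if $j=1$, then $i=t$ and any
$\lambda$ will do. Hence $(r^t,r^{t-1},\ldots,r)$ lies in the interior of the cone
for all large integers $r$, and so it is a non-negative rational combination of the
vectors $\lambda$. Gluing adds valuations. For a suitable $e$, we can therefore
realize the valuations $e\sum_ir^{t+1-i}c_i$ starting from $G$, and also starting
from $G'$.
\end{proof}

\subsection{Arbitrary Schemas}

The next lemma passes from one label to two.

\begin{lemma}\label{lem:two}
If $\class{C}$ has finite one-point index, then there are only finitely many
$\equiv$-classes of gadgets with two labels.
\end{lemma}

\begin{proof}
Let $G$ have labels $1$ and $2$, and regard $N=f_G$ as a matrix with support $R$.
All gadgets with $R=\emptyset$ are equivalent, so assume $R\ne\emptyset$. Let $Y$
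consist of all pairs $(x,y)$ of a row and a column that lie in the same component
of the bipartite graph $R$, with one block for each component. Consider gadgets
with $m$ pairs of labels that map to $G$ in such a way that each pair goes to the
labelled pair of $G$. Let $\M_m$ consist of those of their signatures whose support
is exactly $Y^{[m]}$. Long zigzags of copies of $G$ show that these sets are
non-empty, and so they form a positive system. It depends only on the homomorphic
equivalence class of $G$.

The functions
\[
g(x)=\sum_yN(x,y),\qquad h(y)=\sum_xN(x,y)g(x),\qquad k(y)=\sum_xN(x,y)^2
\]
are signatures of gadgets with one label. Put $\kappa=Nh/(gk)$ on $R$. We claim that
$\kappa$ is the restriction of a member of $\exp K_1$. Define a matrix on $Y$ by
$N^*((x,y),(x',y'))=N(x,y')$. Its long zigzags are those of $N$, multiplied by
powers of the block size, and so they lie in $\exp L_2$. Up to factors that depend
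only on the dimensions of the block, $N,g,h,k$ are values of networks of copies of
$N^*$. If $N$ is replaced by a matrix of rank one on each block, then $\kappa$
becomes $1$. Thus Lemma~\ref{lem:rankone} proves the claim.

Let $G|_i$ be $G$ with only the label $i$ retained. Suppose that $G$ and $G'$ are of
the same kind, that their spaces $K_1$ coincide, and that $G|_i\equiv G'|_i$ for
$i=1,2$. There are finitely many possibilities for these data, so it suffices to
prove $G\equiv G'$.

Take $S$ from Theorem~\ref{thm:realize} for the system of $G'$. By
Lemma~\ref{lem:kinds}, we may assume that $N$ and $N'=f_{G'}$ have the same
valuations at $S$. After gluing $M$ copies of each gadget, Lemma~\ref{lem:power}
shows that the same holds for $g,h,k$ and their primed versions. Then
$\kappa/\kappa'$ is a unit at $S$. Lifting its valuation vectors from $R$ to $Y$, we
see that a power of it extends to a rational-valued member of $\exp K_1$ that is a
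unit at $S$. Theorem~\ref{thm:realize} now gives $e\ge1$ and gadgets $W,W'\to G'$
such that
\[
(Nhg'k')^e\,f_{W'}=(N'h'gk)^e\,f_W .
\]
This holds everywhere, as both sides vanish outside $R$. The left side is the
signature of a gadget to which $G$ maps. The right side is the signature of a gadget
that maps to $G'\otimes G|_1\otimes G|_2$. Hence
\[
G\preceq G'\otimes G|_1\otimes G|_2\equiv G'\otimes G'|_1\otimes G'|_2\equiv G' ,
\]
and $G'\preceq G$ by symmetry.
\end{proof}

We can now prove the general theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
An algorithm over $\bool$ is also one over $\nat$, and under it the class of a gadget
is determined by the support of its signature. This gives one direction.

Conversely, assume that the one-point index is finite. Then the unlabelled
structures also form finitely many classes. We claim that, for every $A$, the class
$\class{I}_A=\{B\mid B\preceq A\}$ equals $\CSP(T)$ for some finite $T$. This
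suffices, because $\class{C}$ is a union of $\equiv$-classes, and the class of $A$
is $\class{I}_A$ with finitely many smaller classes $\class{I}_{A'}$ removed.

The class $\class{I}_A$ is closed under disjoint unions and inverse homomorphisms.
Call one of its members \emph{irreducible} if identifying any two distinct elements
leads out of $\class{I}_A$. Every member maps to an irreducible one. If the
irreducible members have bounded size, their disjoint union, taken up to
isomorphism, is the required $T$.

Suppose that their size is unbounded. By Lemma~\ref{lem:two} and Ramsey's theorem,
there is a gadget $G$ with two labels such that, for every $n$, some irreducible $B$
has distinct elements $a_1,\ldots,a_n$ with $(B,a_j,a_l)\equiv G$ for all $j<l$. For
a connected multidigraph $D$ with an edge, let $G[D]$ be obtained by replacing each
edge by a copy of $G$.

If $D$ is acyclic, number its vertices so that all edges go upwards, and replace the
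copy of $G$ on each edge $j\to l$ by $(B,a_j,a_l)$. The result is equivalent to
$G[D]$ and maps to $B$. Hence $G[D]\in\class{I}_A$. On the other hand, identifying
the two labelled elements of $G$ gives a structure equivalent to $B$ with $a_1$ and
$a_2$ identified, which is outside $\class{I}_A$. Hence $G[D']\notin\class{I}_A$
whenever $D'$ has a loop.

However, $\hom(G[D],F_i)=Z_{N_i}(D)$, where $N_i$ is the part of $f_G$ that belongs
to $F_i$. Theorem~\ref{thm:loop} thus gives such $D$ and $D'$ with
$G[D]\equiv G[D']$, a contradiction.
\end{proof}

\subsection{Graphs}

For graphs, the unary factors in \eqref{eq:shadow} carry no information beyond the
number of vertices. This is the reason that the index condition can be dropped.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Theorem~\ref{thm:general}, it suffices to show that the one-point index is
finite. Add to the targets the graph $F_0$ with two adjacent looped vertices. We
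claim that any two connected non-bipartite graphs $G$ and $G'$ with one label that
are of the same kind are equivalent.

Let $Y$ be the set of vertices in the non-bipartite components of the targets, with
these components as blocks, and let $N$ be its adjacency matrix. Both signatures
vanish outside $Y$. For all large odd $\ell$, the matrix $N^\ell$ is positive on each
block, and the labelled vertices of $G$ and $G'$ lie on closed walks of length
$\ell$. Let $\M$ be the positive system generated by these matrices $N^\ell$. Each
member of $\M_1$ is, on $Y$, the signature of a graph with one label that maps to
both $G$ and $G'$. Moreover, Lemma~\ref{lem:rankone} applies to $N$.

Let $d(x)$ be the degree of $x$, and let $s_1$ and $s_2$ be the sums of $d$ and
$d^2$ over the block $\beta$ of $x$. Then $N^\circ(x,y)=d(x)d(y)/s_1$. The entries of
$N$ are $0$ and $1$, so $d(x)=\sum_yN(x,y)^2$, and Lemma~\ref{lem:rankone} gives
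$d\approx d^2s_2/s_1^2$. Thus $d\approx c$, where $c=s_1^2/s_2$ is constant on each
block. Since networks respect $\approx$, we get $s_1\approx|\beta|c$ and
$s_2\approx|\beta|c^2$. It follows that $c\approx|\beta|$, and so $N^\circ\approx1$.
By Lemma~\ref{lem:rankone} again, for every connected graph $H$ with one label, the
function $f_H/|\beta|^{|V(H)|-1}$ agrees with a member of $\exp K_1$ on its support
in $Y$.

Take $S$ from Theorem~\ref{thm:realize}, and add the prime $2$ to it. By
Lemma~\ref{lem:kinds}, we may assume that $f_G$ and $f_{G'}$ have the same support
and the same valuations at $S$. The target $F_0$ then shows that $G$ and $G'$ have
equally many vertices. As in the proof of Lemma~\ref{lem:two},
Theorem~\ref{thm:realize} gives $f_G^e\,f_{W'}=f_{G'}^e\,f_W$ for some $e\ge1$ and
some $W,W'$ that map to both $G$ and $G'$. The two sides are signatures of gadgets
homomorphically equivalent to $G$ and to $G'$, respectively. This proves the claim.

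A connected bipartite graph with one label is homomorphically equivalent to a
labelled vertex or to an edge with one labelled end. Hence the connected graphs,
with one label or with none, form finitely many classes. Every graph with one label
is a gluing of its components, and $\otimes$ is idempotent on classes. So the
one-point index is finite.
\end{proof}

\section{Extensions and Discussion}

Two familiar families of classes have finite one-point index over every schema. The
first comes from logic. For each quantifier rank, there are finitely many monadic
second-order theories of structures with a distinguished element, and the theory of
a gluing at that element is determined by the theories of the two parts
\cite{Cou,Mak}. Theorem~\ref{thm:general} therefore gives the following.

\begin{corollary}
A class that is definable in monadic second-order logic and closed under homomorphic
equivalence has a right query algorithm over $\nat$ if and only if it has one
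over~$\bool$.
\end{corollary}

The second family comes from constraint satisfaction with infinite templates, and it
includes all $\omega$-categorical templates.

\begin{corollary}
Let $T$ be a possibly infinite structure whose automorphism group has finitely many
orbits on elements. The class of finite structures that map to $T$ has a right query
algorithm over $\nat$ if and only if it equals $\CSP(F)$ for some finite $F$.
\end{corollary}
\begin{proof}
The class of a gadget with one label is determined by the set of possible images of
its labelled element in $T$, which is a union of orbits. So the one-point index is
finite. The class in question is $\class{I}_A$, where $A$ is the disjoint union of
representatives of its finitely many $\equiv$-classes. If it has an algorithm over
$\nat$, the proof of Theorem~\ref{thm:general} provides $F$. The converse is
immediate.
\end{proof}

For example, no finite set of right counts decides whether a digraph is acyclic. The
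template is $(\mathbb{Q},<)$, and every finite digraph that receives all transitive
tournaments has a loop.

Some arithmetic is unavoidable in the proof of Theorem~\ref{thm:loop}, because the
theorem fails for real weights. Let
$N=\bigl(\begin{smallmatrix}t&1\\1&t\end{smallmatrix}\bigr)$ with $t>0$
transcendental. Then the number $Z_N(D)$ determines the corresponding polynomial in
$t$. The degree of this polynomial is the number of edges, and its logarithmic
derivative at $1$ is half the sum of the number of edges and the number of loops.
Thus a single real partition function detects loops, while no finite family of
integer ones does.

\section{Concluding Remarks}

We showed that counting does not help right query algorithms on classes of graphs
that are closed under homomorphic equivalence. For arbitrary schemas, we showed the
same for all such classes of finite one-point index.

We have not settled the question of \cite{CDKW} for unrestricted classes over general
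schemas, and it remains open even for digraphs. By Theorem~\ref{thm:general}, it is
now equivalent to a narrower one: can a class that is closed under homomorphic
equivalence, and is decided by finitely many right counts, have infinite one-point
index? The difficulty lies in the unary factors of \eqref{eq:shadow}, which
Theorem~\ref{thm:realize} does not control.

\end{document}
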